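\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{{\bm s}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bve}{{\bm\varepsilon}}
\newcommand{\ka}{\varkappa}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\bm\lambda}}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\tl}{\tilde}
\newcommand{\lle}{\leqslant}
\newcommand{\gge}{\geqslant}
\newcommand{\Y}{\mathscr{Y}_{\bm s}}
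\newcommand{\B}{\mathscr{B}_{\bm s,\bm\varepsilon}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Representations of twisted super Yangians of type AIII]{Finite-dimensional irreducible representations of twisted super Yangians of type AIII}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite-dimensional irreducible representations of the twisted super Yangians of type AIII for all parity sequences and all diagonal boundary signs. A conjecture of Lu predicts that their highest weights come from finite-dimensional modules of the super Yangian tensored with one-dimensional modules. We show that it is false in general, determine exactly when it holds, and prove a replacement that is always valid. We also obtain a closed finite-dimensionality criterion for the super Yangian $\mathscr Y(\gl_{m|n})$ with an arbitrary parity sequence.
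\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The reflection equation goes back to Cherednik \cite{Che84}, and Sklyanin \cite{Skl88} used the algebras that it defines to construct integrable models with boundaries. For the rational R-matrix of type A and a diagonal boundary matrix with entries $\ve_i=\pm1$, these algebras are the twisted Yangians of type AIII. Molev and Ragoucy \cite{MR02} described the highest weights of their finite-dimensional irreducible representations when the sequence $\bve=(\ve_i)$ changes sign at most once.

The super analogues $\B$ also depend on a parity sequence $\s$ for $\gl_{m|n}$. They arose in the Bethe ansatz for open spin chains \cite{RS07,BR09}, and the quasi-split ones have a Drinfeld presentation \cite{Lu26}. Lu \cite{Lu23} developed their highest weight theory and obtained the classification in rank 1, and for standard $\s$ when $\bve$ changes sign at most once. He conjectured \cite[Conjecture 6.2]{Lu23} that the highest weight of any finite-dimensional irreducible module is that of a tensor product $L\otimes\C_\gamma$, where $L$ is a finite-dimensional module of the super Yangian and $\C_\gamma$ is one-dimensional. Call $(s_i,\ve_i)$ the \emph{type} of the index $i$. The algebra $\B$ depends only on the number of indices of each type, but highest weights depend on their order. When all four types occur, the known classification covers no order at all.

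In this article we give the classification for all $\s$ and $\bve$ (Theorem \ref{thm:main}). Up to an automorphism of $\B$, a highest weight is encoded by series $\psi_1,\dots,\psi_{m+n-1}$, see \eqref{eq:psi}. The irreducible module is finite-dimensional if and only if for each index $i$ there are polynomials $M_j$ and even polynomials $P_j$, $j>i$, such that
\[
\psi_{j-1}(u)=\frac{M_j(u)}{M_j(-u)}\cdot\frac{M_{j-1}(-u+s_{j-1}/2)}{M_{j-1}(u+s_{j-1}/2)}\cdot\frac{P_j(u+s_i/2)}{P_j(u-s_i/2)}.
\]
Here $M_i=1$, $P_j=1$ if $s_j\ne s_i$, and $\deg M_j\lle 1$ if $s_j=s_i$. Only the first index of each type has to be tested, and there is a canonical choice of the polynomials.

Lu's conjecture turns out to be false in general. When four types occur, the irreducible modules carry an invariant in $\C/\Z$ which takes every value and vanishes on subquotients of $L\otimes\C_\gamma$. We prove that every finite-dimensional irreducible module is a subquotient of $L\otimes W$, where $W$ is an evaluation module, and that this invariant is the only obstruction to taking $W=\C_\gamma$ (Theorem \ref{thm:subquot}). The conjecture itself is a statement about highest weights and can fail even for $n=0$. We find exactly the pairs $(\s,\bve)$ for which it holds (Theorem \ref{thm:range}). This corrects \cite[Theorems 6.7 and 6.10]{Lu23}, which assert it for all $\bve$ when $n=0$, or when $n=1$ and $\s$ is standard; see Example \ref{eg:counter}. From that paper we use only results of Sections 2--5, which do not depend on these two theorems.

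Our method is modelled on the odd reflections for the super Yangian, due to Molev \cite{Mol22} and Lu \cite{Lu22}. For $\B$, an interchange of two indices of equal parity and different signs also changes the highest weight, and we treat both kinds of reflection by one formula. The idea of moving a single index through a sequence of odd reflections was used for orthosymplectic Yangians by Molev and Ragoucy \cite{MR24} and by Huang and Lu \cite{HL26}. The latter prove sufficiency by means of local Weyl modules, whereas we bound the weights directly. For the super Yangian itself, Zhang's criterion \cite{Zha96} concerns the standard parity sequence, and an explicit criterion for the others is noted as unavailable in \cite{Lu23,LP26}. We provide one in Theorem \ref{thm:Y}.

The article is organized as follows. Section \ref{sec:Y} treats the super Yangian. Section \ref{sec:B} recalls the twisted super Yangians and introduces evaluation modules. Section \ref{sec:rank1} computes lowest weights in rank 1, and Section \ref{sec:class} proves the classification. Section \ref{sec:conj} settles the conjecture.

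\section{Super Yangian}\label{sec:Y}
We work over $\C$ and identify a rational function with its expansion at $u=\infty$. For $\sigma=\pm1$ and a nonzero Laurent series $f$ in $u^{-1}$, write
\[
f^{[\sigma]}(u)=f(u+\sigma/2),\qquad \br{f}=f(u)/f(-u).
\]
Thus $f$ is an even function if and only if $\br f=1$.

\subsection{Conventions}
Let $\ka=m+n$. A \emph{parity sequence} $\s=(s_1,\dots,s_\ka)$ has $m$ entries $1$ and $n$ entries $-1$. It is \emph{standard} if the entries $1$ come first. Write $s_i=(-1)^{|i|}$ and
\[
\rho_i=\sum_{j\gge i}s_j,\qquad \theta_{ijk}=(-1)^{|i||j|+|i||k|+|j||k|}.
\]
The \emph{node} $a$, for $1\lle a<\ka$, lies between the indices $a$ and $a+1$. A \emph{gap} is a pair $i<j$ with $s_i=s_j$ and $s_t\ne s_i$ for all $i<t<j$.

The Lie superalgebra $\gl^\s_{m|n}$ has the usual basis $e_{ij}$. We write weights as $w=\sum_i w_i\epsilon_i$, where $w_i$ is the eigenvalue of $e_{ii}$, and put $\alpha_a=\epsilon_a-\epsilon_{a+1}$. Modules differing by a parity shift are identified.

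The super Yangian $\Y$ \cite{Naz91} is generated by the coefficients of $t_{ij}(u)=\delta_{ij}+\sum_{r\gge1}t_{ij}^{(r)}u^{-r}$, of parity $|i|+|j|$, with the relations
\[
(u-v)[t_{ij}(u),t_{kl}(v)]=\theta_{ijk}\big(t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u)\big).
\]
It is a Hopf superalgebra containing $\gl^\s_{m|n}$ through $e_{ij}=s_it_{ij}^{(1)}$, and it has the evaluation homomorphism $t_{ij}(u)\mapsto\delta_{ij}+s_ie_{ij}u^{-1}$.

Permuting the indices together with their labels does not change any algebra in this paper. We may therefore look for highest weight vectors with respect to any ordering of the indices. After reordering, components of highest weights are numbered by position.

\begin{lem}\label{lem:bound}
Let $V$ be a direct sum of finite-dimensional weight spaces. Suppose that for every $i$ there is an ordering ending with $i$ for which all weights of $V$ are obtained from one weight by subtracting positive roots. Then $V$ is finite-dimensional.
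\end{lem}
\begin{proof}
The $i$-th coordinates of the weights lie in $c_i+\Z_{\gge0}$ for some $c_i\in\C$, and the sum of the coordinates is constant. Hence there are finitely many weights.
\end{proof}

\subsection{Highest weight representations}
For a tuple $\bla=(\la_i(u))$ of series in $1+u^{-1}\C[[u^{-1}]]$, let $L(\bla)$ be the irreducible $\Y$-module generated by a vector $\xi$ with $t_{ij}(u)\xi=0$ for $i<j$ and $t_{ii}(u)\xi=\la_i(u)\xi$. Set
\[
\phi_a(u)=\frac{\la_a(u+\rho_{a+1}/2)}{\la_{a+1}(u+\rho_{a+1}/2)}.
\]
If all $\phi_a$ are rational, then $L(\bla)$ has finite-dimensional weight spaces. Indeed, after multiplying the $\la_i$ by a common series we may assume that they are polynomials in $u^{-1}$. Then $L(\bla)$ is a subquotient of a finite tensor product of evaluation Verma modules.

\begin{prop}[{\cite{Zha95,Mol22,Lu22}}]\label{prop:Yref}
Let $a$ be a node and $s=s_a$.
\begin{enumerate}
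\item Let $s_{a+1}=s$. If $L(\bla)$ is finite-dimensional, then $\phi_a=Q^{[s]}/Q^{[-s]}$ for a monic polynomial $Q$. Whenever $\phi_a$ has this form, $L(\bla)$ is a highest weight module for the ordering with $a$ and $a+1$ interchanged, with the same tuple $\bla$.
\item Let $s_{a+1}=-s$. If $L(\bla)$ is finite-dimensional, then $\phi_a$ is rational. Whenever $\la_a/\la_{a+1}=p/q$ with $p,q$ coprime and monic, $L(\bla)$ is a highest weight module for that ordering, with $(\la_a,\la_{a+1})$ replaced by
\[
\big(\la_{a+1}(u)q(u-s)/q(u),\ \la_a(u)p(u-s)/p(u)\big).
\]
\end{enumerate}
For $\ka=2$ these conditions on $\phi_1$ are also sufficient. The highest and lowest weights then differ by $d\alpha_1$, where $d=\deg Q$ in case \textup{(1)}, and $d=\deg p$ in case \textup{(2)}. In the latter case $\dim L(\bla)=2^d$.
\end{prop}

Part (1) is the classical case. The span of $\xi$ under the $\mathscr Y(\gl_2)$ at the node $a$ is irreducible, the other $t_{ii}(u)$ act on it by scalars, and one applies the Weyl group element to $\xi$.

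\begin{thm}\label{thm:Y}
For any parity sequence, the following are equivalent.
\begin{enumerate}
\item The module $L(\bla)$ is finite-dimensional.
\item All $\phi_a$ are rational, and for every gap $(i,j)$, with $s=s_i$, there is a monic polynomial $P$ such that $\la_i(u)/\la_j(u)=P(u+s)/P(u)$ and
\[
P(u)\prod_{l=1}^r\frac{\la_{t_l}(u+(l-1)s)}{\la_j(u+(l-1)s)}
\]
is a polynomial for all $i<t_1<\dots<t_r<j$.
\item All $\phi_a$ are rational, and for every gap $(i,j)$, with $s=s_i$, there are monic polynomials $Q$ and $p_t,q_t$, $i\lle t<j$, such that $p_i=q_i=1$ and
\[
\phi_{t-1}\frac{p_{t-1}^{[-s]}}{q_{t-1}^{[s]}}=\frac{p_t}{q_t}\quad(i<t<j),\qquad
\phi_{j-1}\frac{p_{j-1}^{[-s]}}{q_{j-1}^{[s]}}=\frac{Q^{[s]}}{Q^{[-s]}}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{prop:Yref} we may assume that all $\phi_a$ are rational. Fix a gap. Put $\bar p_t(u)=p_t(u-\rho_t/2)$ and $\bar q_t(u)=q_t(u-\rho_t/2)$, and define $x_i=\la_i$ and $x_t(u)=x_{t-1}(u)\bar p_t(u-s)/\bar p_t(u)$. Since $\rho_{t+1}=\rho_t+s$ for $i<t<j$, the equations in (3) say that
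\begin{equation}\label{eq:gapY}
\frac{x_{t-1}}{\la_t}=\frac{\bar p_t}{\bar q_t}\quad(i<t<j),\qquad \frac{x_{j-1}(u)}{\la_j(u)}=\frac{R(u)}{R(u-s)},
\end{equation}
where $R$ is a shift of $Q$. Call a solution \emph{minimal} if each pair $\bar p_t,\bar q_t$ is coprime. For coprime pairs, $x_t$ is the component carried by the index $i$ after it has been moved past $t$, by Proposition \ref{prop:Yref}(2). So (1) implies that every gap has a minimal solution.

Conversely, suppose that every gap has a minimal solution. Then $i$ can be moved past $j$. At that point it carries $\la_j$, and the later components are unchanged. Hence each index can be moved to the last position, and Lemma \ref{lem:bound} gives (1).

It remains to show that a solution of \eqref{eq:gapY} gives the condition in (2), and that this condition gives a minimal solution. Given a solution, put $R_t=R\,\bar p_{t+1}\cdots\bar p_{j-1}$ and $\xi_t=\la_t/\la_j$. Then $x_t(u)/\la_j(u)=R_t(u)/R_t(u-s)$ and
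\begin{equation}\label{eq:Rt}
R_{t-1}(u)=R_t(u)\bar p_t(u),\qquad R_{t-1}(u-s)\xi_t(u)=R_t(u)\bar q_t(u).
\end{equation}
Iterating, we see that each function
\begin{equation}\label{eq:paths}
R_i(u-rs)\prod_{l=1}^r\xi_{t_l}(u-(r-l)s),\qquad r\gge0,\quad i<t_1<\dots<t_r<j,
\end{equation}
is a polynomial multiple of $R$. These are shifts of the functions in (2) for $P(u)=R_i(u-s)$.

Given $P$ as in (2), define coprime pairs $\bar p_t,\bar q_t$ by the first equations in \eqref{eq:gapY}, and define rational functions by $R_i(u)=P(u+s)$ and $R_t=R_{t-1}/\bar p_t$. Then \eqref{eq:Rt} holds, so the order of $R_t$ at any point is the minimum of the orders of the two left-hand sides. Thus the order of $R_{j-1}$ is the minimum of the orders of the functions \eqref{eq:paths}, and $R=R_{j-1}$ is a polynomial.
\end{proof}

Applying the theorem to evaluation modules, for which $\la_i(u)=1+s_iw_iu^{-1}$, recovers the following facts about $\gl^\s_{m|n}$.

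\begin{cor}\label{cor:gl}
Put $y_i=s_iw_i$. Let $w$ be the highest weight of a finite-dimensional $\gl^\s_{m|n}$-module, and let $i<j$ with $s_i=s_j$. Then:
\begin{enumerate}
\item[(a)] $w_i-w_j\in\Z_{\gge0}$;
\item[(b)] if $y_i=y_j$, then $y_t=y_j$ for all $i<t<j$;
\item[(c)] if $(i,j)$ is a gap and $y_t-y_j\notin\Z$ for all $i<t<j$, then $w_i-w_j\gge j-i-1$.
\end{enumerate}
Conversely, $w$ is such a highest weight if $w_i-w_j\in\Z_{\gge j-i-1}$ for every gap $(i,j)$.
\end{cor}
\begin{proof}
For a gap we must have $P(u)=\prod_{k=0}^{d-1}(u+y_j+ks)$ with $d=w_i-w_j$. Take $r=1$ for (b) and $r=j-i-1$ for (c). If $d\gge j-i-1$, all the denominators in Theorem \ref{thm:Y}(2) divide $P$.
\end{proof}

\section{Twisted super Yangian of type AIII}\label{sec:B}
\subsection{Definition}
Fix $\bve\in\{\pm1\}^\ka$. Put $G=\mathrm{diag}(\ve_1,\dots,\ve_\ka)$ and $\varpi_i=\sum_{j\gge i}\ve_js_j$. A node $a$ is a \emph{sign change} if $\ve_a\ne\ve_{a+1}$.

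The twisted super Yangian $\B$ is generated by the coefficients of the entries $b_{ij}(u)=\ve_i\delta_{ij}+\sum_{r\gge1}b_{ij}^{(r)}u^{-r}$, of parity $|i|+|j|$, of a matrix $B(u)$. The relations are $B(u)B(-u)=1$ and the reflection equation
\begin{equation}\label{eq:RE}
\begin{split}
[b_{ij}(u),b_{kl}(v)]={}&\theta_{ijk}\Big(\frac{b_{kj}(u)b_{il}(v)-b_{kj}(v)b_{il}(u)}{u-v}+\delta_{kj}C_{il}(u,v)-\delta_{il}C_{kj}(v,u)\Big)\\
&-\delta_{ij}\frac{C_{kl}(u,v)-C_{kl}(v,u)}{u-v},
\end{split}
\end{equation}
where $C_{il}(u,v)=(u+v)^{-1}\sum_c b_{ic}(u)b_{cl}(v)$. The map $B(u)\mapsto T(u)GT(-u)^{-1}$, with $T(u)=(t_{ij}(u))$, embeds $\B$ into $\Y$ as a left coideal subalgebra \cite[Propositions 3.3 and 3.5]{Lu23}. Hence a $\Y$-module tensored with a $\B$-module is a $\B$-module. Under this embedding $b_{ij}^{(1)}=(\ve_i+\ve_j)s_ie_{ij}$, and we define weights of $\B$-modules through $e_{ii}=s_i\ve_ib_{ii}^{(1)}/2$.

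\subsection{Highest weight representations}
Let $V(\bmu)$ denote the irreducible module generated by a vector $\eta$ with $b_{ij}(u)\eta=0$ for $i<j$ and $b_{ii}(u)\eta=\mu_i(u)\eta$. Set
\begin{equation}\label{eq:psi}
\tl\mu_i(u)=(2u-\rho_{i+1})\mu_i(u)+\sum_{c>i}s_c\mu_c(u),\qquad
\psi_a(u)=\frac{\tl\mu_a(u+\rho_{a+1}/2)}{\tl\mu_{a+1}(u+\rho_{a+1}/2)}.
\end{equation}
We call the $\psi_a$ the \emph{ratios} of $\bmu$. Together with $\mu_\ka$ they determine $\bmu$. We have $\psi_a(\infty)=\ve_a\ve_{a+1}$. If $\eta$ has weight $w$, the coefficient of $u^{-1}$ in $\psi_a$ depends only on $s_aw_a-s_{a+1}w_{a+1}$. Multiplying $B(u)$ by a series $h\in1+u^{-1}\C[[u^{-1}]]$ with $h(u)h(-u)=1$ is an automorphism of $\B$, called a \emph{twist}. It does not change the ratios.

We use the following results of \cite{Lu23} (Propositions 2.9 and 4.13, Corollary 3.4, Example 4.2, Lemma 4.3, and Theorems 4.8 and 4.11 there).

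\begin{prop}[{\cite{Lu23}}]\label{prop:hw}
\leavevmode
\begin{enumerate}
\item The element $b_{ij}^{(r)}$ has weight $\epsilon_i-\epsilon_j$, and $\B$ is spanned by products of lowering, diagonal and raising generators, in this order.
\item The module $V(\bmu)$ exists if and only if $\mu_\ka(u)\mu_\ka(-u)=1$ and $\psi_a(u)\psi_a(-u)=1$ for all $a$. Every finite-dimensional irreducible module is of this form.
\item The vector $\xi\otimes\eta\in L(\bla)\otimes V(\bmu)$ is a highest weight vector with last component $\br{\la_\ka}\mu_\ka$ and ratios $\br{\phi_a}\psi_a$.
\item For $\gamma\in\C$ there is a one-dimensional module $\C_\gamma$ with $b_{ij}(u)=\delta_{ij}(\ve_iu+\gamma)/(u-\gamma)$. Its ratios are
\[
K_a^\gamma=\begin{cases}\br{u+\ve_a(\gamma+\varpi_{a+1}/2)}&\text{if $a$ is a sign change},\\ 1&\text{otherwise}.\end{cases}
\]
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:sub}
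Let $W$ be an irreducible highest weight $\B$-module with ratios $\psi_a^W$. If $\psi_a=\br{\phi_a}\psi_a^W$ for all $a$, then, after multiplying the $\la_i$ by a common series, $\bmu$ is the highest weight of $L(\bla)\otimes W$, and $V(\bmu)$ is a subquotient of this module. If all $\psi_a$ are rational, then $V(\bmu)$ has finite-dimensional weight spaces.
\end{lem}
\begin{proof}
Any $h\in1+u^{-1}\C[[u^{-1}]]$ with $h(u)h(-u)=1$ equals $\br{(1+h)/2}$. So we can match the last components, and the first claim follows from Proposition \ref{prop:hw}(3). For the second, take $W=\C_0$ and $\phi_a=(1+\psi_a/K^0_a)/2$.
\end{proof}

\subsection{Evaluation modules}
For $\omega=\pm1$, let $\g_\omega$ be the general linear Lie superalgebra spanned by the $e_{ij}$ with $\ve_i=\ve_j=\omega$. Let $E$ be the $\ka\times\ka$ matrix with entries $s_ie_{ij}$ in these positions and $0$ elsewhere. The next statement extends the usual evaluation map by a scalar block. We verify it for lack of a reference.

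\begin{prop}\label{prop:ev}
The assignment $B(u)\mapsto G(u+E)(u-E)^{-1}$ defines a homomorphism $\B\to\mathrm U(\g_\omega)$ which is the identity on $\g_\omega$ and zero on $\g_{-\omega}$.
\end{prop}
\begin{proof}
Replacing $B(u)$ by $-B(u)$ if necessary, we assume $\omega=1$. The relation $B(u)B(-u)=1$ is clear. If $i,j,k,l$ all have sign $1$, then \eqref{eq:RE} follows from the embedding into the super Yangian of $\g_1$ and its evaluation homomorphism.

Otherwise the left-hand side of \eqref{eq:RE} is zero. On both blocks we have
\[
C_{il}(u,v)=\frac{\delta_{il}}{u+v}-\frac{b_{il}(u)-b_{il}(v)}{u-v}.
\]
This is symmetric in $u,v$, so the last term of \eqref{eq:RE} vanishes. If $k$ or $j$ has sign $-1$, then $b_{kj}(u)=-\delta_{kj}$, and the same formula shows that the remaining terms cancel. The case where $i$ or $l$ has sign $-1$ is symmetric.
\end{proof}

We call the pull-back of an irreducible $\g_\omega$-module an \emph{evaluation module}. It is irreducible. The module $\C_\gamma$ is the case $\omega=1$, $e_{ij}\mapsto\delta_{ij}s_i\gamma$.

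\section{Reflections in rank 1}\label{sec:rank1}
\subsection{Decompositions}
In this subsection $\sigma,\sigma'\in\{\pm1\}$, and $\psi,\psi'$ are series satisfying $\psi(u)\psi(-u)=\psi'(u)\psi'(-u)=1$. For an even polynomial $P$ we have $\br{P^{[\sigma]}}=P^{[\sigma]}/P^{[-\sigma]}=\br{P^{[-\sigma]}}^{-1}$. If $P$ is monic, it is determined by this function.

\begin{dfn}
A $(\sigma,\sigma')$-\emph{decomposition} of $\psi$ is a pair $(M,P)$ of monic polynomials, with $P$ even, such that
\[
\psi=\br{M}\br{P^{[\sigma]}},\qquad P=1\ \text{ if }\sigma'\ne\sigma,\qquad \deg M\lle1\ \text{ if }\sigma'=\sigma.
\]
It is \emph{reduced} if $\deg M+\deg P$ is as small as possible. We write $\psi\succeq_\sigma\psi'$ if $\psi/\psi'=\br{F^{[\sigma]}}$ for a nonzero even polynomial $F$.
\end{dfn}

Note that $\psi(\infty)=(-1)^{\deg M}$. A direct check gives
\begin{equation}\label{eq:step}
\br{u+c+\sigma}=\br{u+c}\br{F_c^{[\sigma]}},\qquad F_c(u)=u^2-(c+\sigma/2)^2.
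\end{equation}

\begin{lem}\label{lem:dec}
\leavevmode
\begin{enumerate}
\item If $\psi$ has a $(\sigma,\sigma')$-decomposition, then it has exactly one reduced decomposition.
\item For $\sigma'\ne\sigma$, a decomposition exists if and only if $\psi$ is rational, and it is reduced if and only if $M$ has no nonconstant even divisor. For $\sigma'=\sigma$, a decomposition $(1,P)$ is always reduced, and $(u+c,P)$ is reduced if and only if $P(c+\sigma/2)\ne0$.
\item Suppose that $\psi\succeq_\sigma\psi'$ and that $\psi'$ has a $(\sigma,\sigma')$-decomposition $(M',P')$. Then $\psi$ has one too, and its reduced decomposition $(M,P)$ satisfies $\br{M^{[\sigma']}}\succeq_\sigma\br{M'^{[\sigma']}}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\sigma'\ne\sigma$. A rational $\psi$ equals $\br{1+\psi}$ unless $\psi=-1=\br u$, and $\br{f/g}=\br{f(u)g(-u)}$. So $\psi=\br M$ for a polynomial $M$, which we may take without nonconstant even divisors. If $\br N=\psi$ for a polynomial $N$, then $N/M$ is even. Its denominator is an even divisor of $M$, so $N/M$ is an even polynomial. This proves (1) and (2) in this case.

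For (3), write $\psi=\psi'\br{F^{[\sigma]}}$. Then $M'F^{[\sigma]}=MF'$ with $F'$ an even polynomial. Shifting $u$ by $-\sigma/2$ and applying $\br{\,\cdot\,}$ gives $\br{M^{[-\sigma]}}=\br{M'^{[-\sigma]}}\br{F'^{[\sigma]}}$.

Now let $\sigma'=\sigma$. The case $M=1$ is clear. If $(u+c,P)$ is a decomposition, the coefficient of $u^{-1}$ in $\psi$ is $-(2c+\sigma\deg P)$, and $c$ determines $P$. So there is one reduced decomposition $(u+c_0,P_0)$, and any other has $c=c_0-r\sigma$ with $r\in\Z_{>0}$. By \eqref{eq:step} it has $P=P_0F_cF_{c+\sigma}\cdots F_{c_0-\sigma}$. Conversely, if $P(c+\sigma/2)=0$, then $F_c$ divides $P$ and \eqref{eq:step} lowers $\deg P$. For (3), $(M',P'F)$ is a decomposition of $\psi$ when $F$ is taken monic. Hence $M'=M-r\sigma$ with $r\gge0$, and \eqref{eq:step} applies.
\end{proof}

\subsection{Lowest weights}
The rank 1 classification is due to Molev \cite{Mol98} and Molev and Ragoucy \cite{MR02} for $s_1=s_2$, and to Lu for $s_1\ne s_2$. In our notation it reads as follows.

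\begin{prop}[{\cite[Propositions 5.1--5.3, Corollaries 5.8 and 5.10]{Lu23}}]\label{prop:rank1}
Let $\ka=2$. Then $V(\bmu)$ is finite-dimensional if and only if $\psi_1$ has an $(s_1,s_2)$-decomposition. Suppose this holds, and let $(M,P)$ be the reduced one.
\begin{enumerate}
\item If $s_1=s_2$, then $V(\bmu)\cong L(\bla)\otimes\C_\gamma$ for some $\gamma$ and some finite-dimensional $L(\bla)$.
\item If $s_1\ne s_2$, then $\dim V(\bmu)=2^{\lfloor\deg M/2\rfloor}$.
\end{enumerate}
\end{prop}

The dimension in (2) is stated in \cite{Lu23} in terms of a polynomial coprime to its reflection. Up to a shift, that polynomial is $M$ with the factor $u$ removed if it is present.

\begin{lem}\label{lem:low}
In the setting of Proposition \ref{prop:rank1}, the highest and lowest weights of $V(\bmu)$ differ by $d\alpha_1$, where $d=\lfloor\deg M/2\rfloor+\deg P/2$. The lowest weight space is one-dimensional, and $b_{11}(u)$ acts on it by $\mu_2\br{M^{[s_2]}}$.
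\end{lem}
\begin{proof}
Factor
\[
M(u)=\pm\ell(u)p(u)q(-u),\qquad P(u)=\pm Q(u)Q(-u),
\]
where all factors are monic, $\deg p=\deg q$ and $\deg\ell\lle1$. As $M$ has no nonconstant even divisor, $p$ and $q$ are coprime. If $\ve_1\ne\ve_2$, define $\gamma$ by $\ell=u+\ve_1\gamma-s_2/2$. Otherwise $\ell=1$ and $\gamma$ is arbitrary. In both cases
\[
K_1^\gamma=\br\ell,\qquad \frac{\ve_1u+\gamma}{\ve_2u+\gamma}=\br{\ell^{[s_2]}}.
\]
By Lemma \ref{lem:sub}, $V(\bmu)$ is a subquotient of $L(\bla)\otimes\C_\gamma$ for some $\bla$ with $\phi_1=pQ^{[s_1]}/(qQ^{[-s_1]})$. The extreme weights of this module differ by $d\alpha_1$.

We claim that the choices can be made so that $V(\bmu)=L(\bla)\otimes\C_\gamma$. If $s_1\ne s_2$, both modules have dimension $2^d$. If $s_1=s_2$, the pair $(\bla,\gamma)$ in Proposition \ref{prop:rank1}(1) arises as above from some decomposition $(M',P')$. The extreme weights of $V(\bmu)$ then differ by $\frac12(\deg P')\alpha_1$. Hence $\deg P'\lle\deg P$, so $(M',P')=(M,P)$.

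By Proposition \ref{prop:Yref}, the last component of the highest weight of $L(\bla)$ for the reversed ordering is $\la_2p^{[s_2]}/q^{[-s_2]}$. Apply Proposition \ref{prop:hw}(3) to both orderings. The eigenvalue of $b_{11}(u)$ on the lowest vector, divided by $\mu_2(u)$, is $\br{\ell^{[s_2]}}\br{p^{[s_2]}}/\br{q^{[-s_2]}}=\br{M^{[s_2]}}$.
\end{proof}

\section{Classification in higher ranks}\label{sec:class}
\subsection{Reduction to rank 1}
Let $V=V(\bmu)$, not necessarily finite-dimensional, and let $w$ be the weight of $\eta$. Fix a node $a$ and put $U=\bigoplus_{k\gge0}V_{w-k\alpha_a}$. By Proposition \ref{prop:hw}(1), $U$ is spanned by monomials in the $b_{a+1,a}^{(r)}$ applied to $\eta$, and
\begin{equation}\label{eq:kill}
b_{ij}(u)U=0\qquad\text{for }i<j,\ (i,j)\ne(a,a+1).
\end{equation}
For $k,l\in\{a,a+1\}$ set
\[
\rho=\rho_{a+2},\qquad h(u)=\sum_{c>a+1}s_c\mu_c(u),\qquad f(u)=\frac{h(u)}{2u-\rho},\qquad A_{kl}(u)=b_{kl}(u)+\delta_{kl}f(u).
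\]
These operators occur in \cite{MR02,BR09} and \cite[Lemma 6.5]{Lu23}. We give a proof of the next lemma because we need irreducibility, and because the unitary relation holds only after rescaling.

\begin{lem}\label{lem:red}
For $c>a+1$, the series $b_{cc}(u)$ acts on $U$ by $\mu_c(u)$. There is $z(u)\in1+u^{-1}\C[[u^{-1}]]$ such that the operators $z(u)A_{kl}(u+\rho/2)$ make $U$ an irreducible highest weight module, with ratio $\psi_a$, over the twisted super Yangian attached to the indices $a,a+1$.
\end{lem}
\begin{proof}
All identities below are between operators on $U$. Let $c>a+1$. By \eqref{eq:RE} and \eqref{eq:kill}, $[b_{a+1,a}(u),b_{cc}(v)]=0$, which gives the first claim. Relation \eqref{eq:RE} for $[b_{cc}(u),b_{cc}(v)]$ then shows that $C_{cc}(u,v)$ is symmetric in $u,v$.

Let $i,l\in\{a,a+1\}$. Since $b_{ic}(u)U=0$, relation \eqref{eq:RE} gives
\[
b_{ic}(u)b_{cl}(v)=s_c\Big(\frac{\mu_c(u)b_{il}(v)-\mu_c(v)b_{il}(u)}{u-v}+C_{il}(u,v)-\delta_{il}C_{cc}(v,u)\Big).
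\]
The terms with $c<a$ do not contribute to $C_{il}$. Summing over $c>a+1$ and solving for $C_{il}$, we obtain
\[
C_{il}(u,v)=\frac{\sum_{c=a}^{a+1}A_{ic}(u)A_{cl}(v)}{u+v-\rho}+\frac{f(u)b_{il}(v)-f(v)b_{il}(u)}{u-v}+\delta_{il}\,g(u,v),
\]
where $g$ is symmetric and independent of $i,l$. Substitute this in \eqref{eq:RE} for indices in $\{a,a+1\}$. The terms with $g$ cancel. The middle term is symmetric, and its only effect is to replace $b$ by $A$ in the first fraction of \eqref{eq:RE}. Hence $A(u+\rho/2)$ satisfies the rank 1 reflection equation.

By \cite[Proposition 3.2]{Lu23}, the reflection equation implies that $A(u+\rho/2)A(-u+\rho/2)$ is a scalar matrix whose entry is an even series with central coefficients. These act by scalars on $\eta$, hence on $U$. Take $z(u)$ to be the inverse square root of that series. The definition \eqref{eq:psi}, applied in rank 1, gives the series $z(u)\tl\mu_k(u+\rho/2)$ for $k=a,a+1$. So the ratio is $\psi_a$.

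Finally, a nonzero submodule of $U$ contains a weight vector killed by $b_{a,a+1}(u)$. By \eqref{eq:kill} this vector is killed by all raising operators. As $V$ is irreducible, it is proportional to $\eta$.
\end{proof}

\begin{prop}\label{prop:ref}
If $V(\bmu)$ is finite-dimensional, then $\psi_a$ has an $(s_a,s_{a+1})$-decomposition. Whenever $\psi_a$ has one, $V(\bmu)$ is a highest weight module for the ordering with $a$ and $a+1$ interchanged. If $(M,P)$ is the reduced decomposition, the new ratios satisfy
\[
\psi'_{a+1}=\psi_{a+1}\br{M^{[s_{a+1}]}},\qquad \psi_c'=\psi_c\quad(c>a+1).
\]
\end{prop}
\begin{proof}
By Lemma \ref{lem:red} and Proposition \ref{prop:rank1}, a decomposition exists if and only if $U$ is finite-dimensional. In that case let $\zeta$ span the lowest weight space of $U$. It is an eigenvector of all $b_{ii}(u)$. It is killed by $b_{a+1,a}(u)$ and by the series in \eqref{eq:kill}, which are exactly the raising operators of the new ordering. Let $\bmu'$ be its highest weight.

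We have $\tl\mu_c'=\tl\mu_c$ for $c>a+1$. The eigenvalue of $A_{a+1,a+1}(u)$ on $\eta$ is $\tl\mu_{a+1}(u)/(2u-\rho)$, and that of $A_{aa}(u)$ on $\zeta$ is $\tl\mu'_{a+1}(u)/(2u-\rho)$. So Lemma \ref{lem:low} gives $\tl\mu'_{a+1}(u+\rho/2)=\tl\mu_{a+1}(u+\rho/2)\br{M^{[s_{a+1}]}}$.
\end{proof}

\subsection{The classification}
\begin{dfn}
Let $\psi=(\psi_a)$ and $i\lle k$. A \emph{chain} for $\psi$ on $[i,k]$ is a sequence of pairs $(M_j,P_j)$, $i<j\lle k$, such that $(M_j,P_j)$ is an $(s_i,s_j)$-decomposition of
\[
\psi_{j-1}\br{M_{j-1}^{[s_{j-1}]}},\qquad\text{where }M_i=1.
\]
The chain is \emph{reduced} if all these decompositions are reduced.
\end{dfn}

There is at most one reduced chain, and Lemma \ref{lem:dec} computes it step by step. Induction on $j$, using Lemma \ref{lem:dec}(3), gives the following.

\begin{lem}\label{lem:mono}
If $\psi'$ has a chain on $[i,k]$ and $\psi_a\succeq_{s_i}\psi'_a$ for $i\lle a<k$, then $\psi$ has a reduced chain on $[i,k]$. In particular, this applies to $\psi=\psi'$.\qed
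\end{lem}

For the ratios of a highest weight, evaluation at infinity gives $(-1)^{\deg M_j}=\ve_i\ve_j$. So $M_j=1$ if $j$ has the same type as $i$, and the rest of the chain is then a chain starting at $j$. We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\s$ and $\bve$ be arbitrary, and let $\psi$ be the tuple of ratios of $\bmu$. The following are equivalent.
\begin{enumerate}
\item The $\B$-module $V(\bmu)$ is finite-dimensional.
\item For every index $i$, the tuple $\psi$ has a chain on $[i,\ka]$.
\item For the first index $i$ of each type, the tuple $\psi$ has a reduced chain on $[i,\ka]$.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{lem:mono} and the remark after it show that (2) and (3) are equivalent, and that they give reduced chains for all $i$.

Fix $i$, and move this index to the right by reflections at the nodes $i,i+1,\dots$. Suppose that it has passed $i+1,\dots,j-1$. It now stands next to $j$, so the parities at the node $j-1$ are $(s_i,s_j)$. By Proposition \ref{prop:ref} and induction, the ratio at this node is $\psi_{j-1}\br{M_{j-1}^{[s_{j-1}]}}$, where $M_{j-1}$ comes from the reduced chain on $[i,j-1]$. The later ratios are the original ones.

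If $V(\bmu)$ is finite-dimensional, the ratio at the node $j-1$ has a decomposition at every step, by Proposition \ref{prop:ref}. So the reduced chain reaches $\ka$, and (1) implies (3).

Conversely, suppose that all the reduced chains exist. Then each of these reflections can be performed. Hence, for every $i$, $V(\bmu)$ is a highest weight module for an ordering that ends with $i$. The first step of the chain on $[a,\ka]$ shows that $\psi_a$ is rational, so the weight spaces are finite-dimensional by Lemma \ref{lem:sub}. Now Lemma \ref{lem:bound} gives (1).
\end{proof}

Every $\B$ has an ordering in which the criterion reduces to the rank 1 conditions.

\begin{cor}\label{cor:normal}
Suppose that $\s$ is standard and that the indices of each type are consecutive. Then $V(\bmu)$ is finite-dimensional if and only if every $\psi_a$ has an $(s_a,s_{a+1})$-decomposition. Thus, up to twists, the finite-dimensional irreducible modules are in bijection with the tuples, indexed by the nodes, of reduced pairs $(M,P)$ with $(-1)^{\deg M}=\ve_a\ve_{a+1}$.
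\end{cor}
\begin{proof}
Necessity is clear. For sufficiency we construct a chain on $[i,\ka]$. Among the indices of parity $s_i$ it meets at most one sign change. Up to and including that node we use the given decompositions. After it, $\psi_{j-1}=\br{P^{[s_i]}}$ for some even $P$, and we take $(M_j,P_j)=(M_{j-1}^{[s_i]},P)$. Once $s_j\ne s_i$, only rationality is required.
\end{proof}

\section{Comparison with the super Yangian}\label{sec:conj}
In our notation, \cite[Conjecture 6.2]{Lu23} states that for every finite-dimensional $V(\bmu)$ there are $\gamma\in\C$ and a finite-dimensional $L(\bla)$ such that
\begin{equation}\label{eq:conj}
\psi_a=K_a^\gamma\br{\phi_a}\qquad\text{for all nodes }a.
\end{equation}

\begin{eg}\label{eg:counter}
Let $\s=(1,1,1,1)$ and $\bve=(1,-1,-1,1)$. Let $W$ be the two-dimensional evaluation module given by the vector representation of $\g_{-1}=\gl_2$. Its ratios are $\br{u-\frac32}$, $\frac{u+1}{u-1}$ and $\br{u-\frac12}$. The reduced chain on $[1,4]$ has $M_2=u-\frac32$, $M_3=u$, $M_4=1$ and all $P_j=1$.

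The highest $\gl_4$-weight of $W$ is $(0,1,0,0)$, and $\C_\gamma$ has weight $(\gamma,0,0,\gamma)$. By Lemma \ref{lem:sub}, \eqref{eq:conj} would make $(-\gamma,1,0,-\gamma)$ dominant, which is impossible. So the conjecture fails here, although it holds for $\bve=(1,1,-1,-1)$ by \cite{MR02}.

The proof of \cite[Theorem 6.7]{Lu23} chooses $(\bla,\gamma)$ so that a given rank 1 module is irreducible. At a sign change this fixes $\gamma$, and that value need not be allowed at the other nodes.
\end{eg}

\subsection{Lifting highest weights}
\begin{lem}\label{lem:lift}
Let $\chi=(\chi_a)$ be rational functions with $\chi_a(u)\chi_a(-u)=1$ and $\chi_a(\infty)=1$. If $\chi$ has a chain on every gap, then $\chi_a=\br{\phi_a}$ for all $a$, for some finite-dimensional $L(\bla)$.
\end{lem}
\begin{proof}
In the given chains all $M_j$ have even degree. So $M_j=1$ at the ends of a gap, and the chains on the gaps of parity $\sigma$ fit together. Since the $\chi_a$ are rational, we can extend the resulting equations to all nodes, by taking $P_j=1$ and solving for the $M_j$ forwards and backwards. Do this for both values of $\sigma$.

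At an index $t$, let $N_t$ be the polynomial $M_t$ obtained for $\sigma=-s_t$. At a node $a$, let $H_a$ be the even polynomial $P_{a+1}$ obtained for $\sigma=s_{a+1}$. With $s=s_a$, the two equations at the node $a$ are
\begin{align*}
&\chi_a=\br{H_a^{[s]}},&&\chi_a\br{N_a^{[s]}}=\br{N_{a+1}}&&\text{if }s_{a+1}=s,\\
&\chi_a=\br{N_{a+1}},&&\chi_a\br{N_a^{[s]}}=\br{H_a^{[-s]}}&&\text{if }s_{a+1}=-s.
\end{align*}
In both cases the polynomial $Z_a(u)=N_a^{[s]}(u)H_a^{[s]}(u)N_{a+1}(-ss_{a+1}u)$ is even.

Form a graph whose vertices are the linear factors, with multiplicity, of all $N_t$ and $H_a$. Split the factors of each $H_a$ into pairs $\{u-x,u+x\}$ and join each pair by an edge. Do the same for each $Z_a$, whose factors correspond to those of $N_a$, $H_a$ and $N_{a+1}$. The vertices of $N_1$ and $N_\ka$ have degree one, and all others have degree two. So the graph is a union of paths and cycles. As $\deg N_1$ is even, we can orient these so that exactly half of the vertices of $N_1$ are sources.

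Call a factor of $Z_a$ \emph{chosen at $a$} if its $Z_a$-edge leaves it and $s_a=1$, or enters it and $s_a=-1$. Each pair in $Z_a$, and each pair in $H_a$, contains exactly one chosen factor. Let $p_a$ and $Q_a$ be the products of the factors of $N_a$ and $H_a$, respectively, that are chosen at $a$. The orientation shows that, for $a+1<\ka$, the factors of $N_{a+1}$ chosen at $a$ are those outside $p_{a+1}$ if $s_{a+1}=s_a$, and those of $p_{a+1}$ otherwise. Define $p_\ka$ by the same rule. Define monic $q_t$ by $N_t(u)=\pm p_t(u)q_t(-u)$, and note that $H_a(u)=\pm Q_a(u)Q_a(-u)$.

Up to sign, $u\mapsto-u$ takes the product of the chosen factors of $Z_a$ to the product of the others. This says that
\begin{align*}
p_a^{[s]}Q_a^{[s]}q_{a+1}&=q_a^{[-s]}Q_a^{[-s]}p_{a+1}&&\text{if }s_{a+1}=s,\\
p_a^{[s]}Q_a^{[s]}p_{a+1}&=q_a^{[-s]}Q_a^{[-s]}q_{a+1}&&\text{if }s_{a+1}=-s.
\end{align*}
Since $\deg p_1=\deg q_1$, it follows that $\deg p_t=\deg q_t$ for all $t$. Put $\phi_a=Q_a^{[s]}/Q_a^{[-s]}$ in the first case and $\phi_a=p_{a+1}/q_{a+1}$ in the second. Then $\phi_a(\infty)=1$ and $\br{\phi_a}=\chi_a$. The last two identities give condition (3) of Theorem \ref{thm:Y} on every gap.
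\end{proof}

\subsection{Subquotients of tensor products}
Suppose that all four types occur. For a finite-dimensional irreducible $\B$-module $V$, choose a weight $w$ of $V$ and a set $I$ containing one index of each type. Put
\[
\delta(V)=\sum_{i\in I}\ve_iw_i\in\C/\Z.
\]
This is independent of the choices, because two indices of the same type give a copy of $\mathfrak{sl}_2$ in $\B$.

\begin{thm}\label{thm:subquot}
Let $V$ be a finite-dimensional irreducible $\B$-module.
\begin{enumerate}
\item The module $V$ is a subquotient of $L\otimes W$ for a finite-dimensional irreducible $\Y$-module $L$ and a finite-dimensional evaluation module $W$.
\item One can take $W=\C_\gamma$ for some $\gamma$ if and only if at most three types occur or $\delta(V)=0$. When four types occur, $\delta$ takes every value in $\C/\Z$.
\end{enumerate}
\end{thm}
\begin{proof}
The statements do not depend on the ordering, so we arrange the types in the order $(1,1)$, $(1,-1)$, $(-1,-1)$, $(-1,1)$. The gaps are then the pairs $(a,a+1)$ with $a\ne m$. By Lemmas \ref{lem:lift} and \ref{lem:sub}, a module $W$ is suitable in (1) if $\psi_a\succeq_{s_a}\psi_a^W$ for all $a\ne m$.

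Let $a\ne m$. If $a$ is not a sign change, then $\psi_a\succeq_{s_a}1$. If it is, the set $\Gamma_a=\{\gamma\mid\psi_a\succeq_{s_a}K_a^\gamma\}$ is nonempty. Since $s_a\ve_a=1$, it is stable under $\gamma\mapsto\gamma-1$ by \eqref{eq:step}. If at most three types occur, there is at most one such sign change, and some $\C_\gamma$ is suitable.

Otherwise there are two of them, $a'<m<a''$. For $x,x'\in\C$, let $W_{x,x'}$ be the evaluation module for $\g_1$ whose highest weight has $w_i=x$ on the type $(1,1)$ and $w_i=-x'$ on the type $(-1,1)$. It is finite-dimensional, and $\delta(W_{x,x'})=x-x'$. For $a\ne m$, $w-\alpha_a$ is not a weight of $W_{x,x'}$. By Lemmas \ref{lem:red} and \ref{lem:low}, the ratio at $a$ is therefore $1$ or of the form $\br{u+c}$. Comparing coefficients of $u^{-1}$, we find that it is $K_a^x$ for $a<m$ and $K_a^{x'}$ for $a>m$. So $W_{x,x'}$ is suitable for any $x\in\Gamma_{a'}$ and $x'\in\Gamma_{a''}$. This proves (1).

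The weights of $L$ satisfy $w_i-w_j\in\Z$ whenever $s_i=s_j$. Hence every irreducible subquotient of $L\otimes W$ has the same value of $\delta$ as $W$. As $\delta(\C_\gamma)=0$, the condition in (2) is necessary. Conversely, if $\delta(V)=0$, then $x-x'\in\Z$ above. So $\Gamma_{a'}$ and $\Gamma_{a''}$ have a common element $\gamma$, and $\C_\gamma$ is suitable.
\end{proof}

\subsection{The range of the conjecture}
Call two types \emph{opposite} if they differ in both parity and sign.

\begin{thm}\label{thm:range}
The conjecture \eqref{eq:conj} holds for all finite-dimensional irreducible $\B$-modules if and only if the following three conditions are satisfied.
\begin{enumerate}
\item[(C1)] At most three types occur.
\item[(C2)] Between two indices of the same type there is at most one index of the other sign.
\item[(C3)] If three types occur, then no index lies between two indices of the opposite type.
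\end{enumerate}
\end{thm}

For example, the conjecture holds for every $\s$ when $\bve$ is constant. For standard $\s$, it holds if and only if the sign changes $a\ne m$ form a set of at most three consecutive integers.

\begin{proof}[Proof of necessity]
Let $W$ be a finite-dimensional evaluation module for $\g_{-\omega}$ with highest weight $w$, and suppose that it satisfies \eqref{eq:conj}. By Lemma \ref{lem:sub}, $w$ differs by the weight of $\C_\gamma$ from the highest weight $\bar w$ of a finite-dimensional $\gl_{m|n}^\s$-module. Put $y_i=s_iw_i$ and $\bar y_i=s_i\bar w_i$. After tensoring that module with a character, we have, for some $c\in\C$,
\[
\bar y_i=0\ \text{ if }\ve_i=\omega,\qquad \bar y_i=y_i+c\ \text{ if }\ve_i=-\omega.
\]

Suppose that two indices of the same type, with sign $\omega$, enclose indices $t\ne t'$ of sign $-\omega$. By the last part of Corollary \ref{cor:gl}, we can choose $W$ with $y_t\ne y_{t'}$. This contradicts Corollary \ref{cor:gl}(b), so (C2) holds.

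Now suppose that at least three types occur. We may name three of them
\begin{equation}\label{eq:ABC}
\mathsf A=(\sigma,\omega),\qquad \mathsf B=(\sigma,-\omega),\qquad \mathsf C=(-\sigma,-\omega).
\end{equation}
For $i$ of type $\mathsf B$, let $w_i$ be $\frac12$ plus the number of later indices of type $\mathsf C$. For $i$ of type $\mathsf C$, let $w_i$ be the number of later indices of type $\mathsf B$. By Corollary \ref{cor:gl} for $\g_{-\omega}$, this defines a finite-dimensional $W$. By Corollary \ref{cor:gl}(a), $\bar y_i\in\Z$ on the types $\mathsf A$ and $\mathsf B$. Hence $\bar y_i\notin\Z$ on the type $\mathsf C$.

An index of the fourth type would have $\bar y_i=0$, contradicting (a). This proves (C1). An index of type $\mathsf C$ between two of type $\mathsf A$ would contradict (b). If a gap $(i,j)$ with ends of type $\mathsf C$ contained an index of type $\mathsf A$, then $\bar w_i-\bar w_j=w_i-w_j<j-i-1$, contradicting (c). This proves (C3).
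\end{proof}

\begin{proof}[Proof of sufficiency]
Let $V(\bmu)$ be finite-dimensional and put $\chi_a=\psi_a/K_a^\gamma$. For a gap $(i,j)$, let $\Gamma(i,j)$ be the set of $\gamma$ for which $\chi$ has a chain on $[i,j]$. By Lemma \ref{lem:lift}, it suffices to find a common element of these sets. If $\bve$ is constant on $[i,j]$, then $\Gamma(i,j)=\C$ by Theorem \ref{thm:main}. Call the other gaps \emph{mixed}. For constant $\bve$ there are none, and we are done.

Put $\ell_t=u-\ve_t(\gamma+\varpi_t/2)$. At a sign change $a$ we have
\begin{equation}\label{eq:ell}
K_a^\gamma=\br{\ell_{a+1}},\qquad \ell_{a+1}(-u)=-\ell_a^{[s_a]}(u).
\end{equation}
This gives the following observation.
\begin{itemize}
\item[$(*)$] Let $i<k$ have the same type, and let $t$ be the only index of the other sign between them. If $\psi$ has a chain on $[i,k]$ in which $\ell_t$ divides $M_t$, then replacing $M_t$ by $M_t/\ell_t$ gives a chain for $\chi$. Thus $\gamma$ is allowed on every gap of parity $s_i$ inside $[i,k]$. Such a $\gamma$ exists, because $M_t$ has odd degree.
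\end{itemize}

\emph{Case 1: exactly two types occur, and they are opposite.} By (C2), a mixed gap has the form $(t-1,t+1)$, and there is at most one of each parity. If there is only one, apply $(*)$. If there are two, (C2) forces them to be $(t-1,t+1)$ and $(t,t+2)$ for some $t$.

Let $(M,1),(1,P)$ be a chain for $\psi$ on the first gap, and let $(M',1)$ be the first pair of the reduced chain on the second. Then $\psi_t=\br{M'}$ and $\psi_t\br{M^{[s_t]}}=\br{P^{[-s_t]}}$, so $M'\cdot(MP)^{[s_t]}$ is even. Choose $\gamma$ so that $\ell_{t+1}$ divides $M'$. As $M'$ has no nonconstant even divisor, $\ell_{t+1}(-u)$ divides $(MP)^{[s_t]}$. By \eqref{eq:ell}, $\ell_t$ divides $MP$.

If $\ell_t$ does not divide $M$, then $F=-\ell_t(u)\ell_t(-u)$ divides $P$, and $(MF,1),(1,P/F)$ is another chain on the first gap. In either case $(*)$ applies to both gaps with this $\gamma$.

\emph{Case 2: the types $\mathsf A$ and $\mathsf B$ in \eqref{eq:ABC} occur, and any other index has type $\mathsf C$.} By (C1) this is the only remaining case. By (C3), the mixed gaps are those with one end of type $\mathsf A$ and the other of type $\mathsf B$. Such a gap $(i,j)$ contains exactly one sign change $a$.

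We first show that $\Gamma(i,j)$ is nonempty. Take a chain for $\psi$ on $[i,j]$, and write $M_j=u+c$. Define linear polynomials $n_t$, $a<t\lle j$, by $n_j=u-c$ and $n_{t+1}=n_t^{[s_t]}$. Choose $\gamma$ so that $K_a^\gamma\br{n_{a+1}}=1$. Replacing $M_t$ by $M_tn_t$ for $a<t<j$, and $M_j$ by $1$, gives a chain for $\chi$. Moreover, by \eqref{eq:step} and Lemma \ref{lem:mono}, the set $\Gamma(i,j)$ is stable under $\gamma\mapsto\gamma-\sigma\ve_i$.

By (C2) there are at most three mixed gaps, and consecutive ones share an end. If $(i,j)$ and $(j,k)$ are mixed, then $j$ is the only index of its sign in $[i,k]$, again by (C2). So $\Gamma(i,j)\cap\Gamma(j,k)$ is nonempty by $(*)$. This settles the case of at most two mixed gaps.

Suppose that there are three, $(i,j)$, $(j,k)$ and $(k,l)$. Applying the previous remark to both pairs shows that $k=j+1$. Choose $\gamma'\in\Gamma(i,j)\cap\Gamma(j,k)$ and $\gamma''\in\Gamma(j,k)\cap\Gamma(k,l)$. Both give decompositions of $\psi_j$, so $\gamma'-\gamma''\in\Z$. Since $\ve_i=\ve_k$, the sets $\Gamma(i,j)$ and $\Gamma(k,l)$ are stable under the same translation by $\pm1$. Hence one of $\gamma',\gamma''$ lies in all three sets.
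\end{proof}

\end{document}
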